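\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Haus}{\mathcal{H}^2}

\title[Entropy and the zero loci of $\mathbb{Z}/2$ harmonic spinors]{An entropy proof of rectifiability and Minkowski bounds for the zero loci of $\mathbb{Z}/2$ harmonic spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhang's theorem that a $\mathbb{Z}/2$ harmonic spinor in dimension $4$ vanishes on a $2$-rectifiable set of locally finite Minkowski content. An entropy identity for sums of Gaussians replaces the Reifenberg-type theorems and the inductive covering arguments, and no blow-up is needed.
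\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Non-convergent sequences of solutions to several equations of gauge theory have, after normalization, limits that are $\mathbb{Z}/2$ harmonic spinors \cite{Tau13,HW}. The zero locus of the limit records where the solutions concentrate. Taubes \cite{Tau14} showed that this set has Hausdorff codimension at least $2$. Zhang \cite{Zha} showed in dimension $4$ that it is rectifiable and has locally finite Minkowski content. Recently Li, Parise and Y.~Zhang \cite{LPZ} proved that the branching locus is smooth near its points of frequency $1/2$.

The proof in \cite{Zha} adapts the work of De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV} on $Q$-valued functions, which is based on the method of Naber and Valtorta \cite{NV}. Its analytic part consists of a compactness theorem, a comparison of frequencies at different centers, an $L^2$ flatness estimate, and a study of approximate spines. Its geometric part is a nested induction on coverings. That part quotes the discrete Reifenberg theorem of \cite{NV} for the Minkowski bound, and the theorem of Azzam and Tolsa \cite{AT} for rectifiability. The Reifenberg theorem has since been reproved and extended \cite{Mis,ENV}, again through the construction of approximating surfaces. Alper \cite{Alp} shortened the covering argument in a related problem, while still relying on that theorem.

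This article gives a proof that quotes none of these results. Apart from calculus and basic measure theory, it uses the Weitzenb\"ock formula, the Poincar\'e inequality on a ball, and the Vitali covering lemma.

\subsection{Statement of results}
Let $X$ be a connected Riemannian $4$-manifold. Let $\mathcal V$ be a Clifford bundle over $X$, with Clifford multiplication $\rho$ and a compatible unitary connection $\nabla$. Thus $\rho$ is parallel, and for a unit vector $e$ the map $\rho(e)$ is an isometry with square $-1$. Write $D=\sum_i\rho(e_i)\nabla_{e_i}$ for the Dirac operator, $B_x(r)$ for a geodesic ball, and $[\![a]\!]+[\![b]\!]$ for an unordered pair of vectors.

\begin{Definition}
Let $U$ be a continuous $2$-valued section of $\mathcal V$, and let $Z$ be the set where $U=2[\![0]\!]$. We call $U$ a $\mathbb{Z}/2$ harmonic spinor if
\begin{enumerate}
\item $Z\neq X$;
\item locally on $X-Z$ one has $U=[\![u]\!]+[\![-u]\!]$, with $u$ smooth and $Du=0$;
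\item $\int_{X-Z}|\nabla u|^2<\infty$.
\end{enumerate}
\end{Definition}

The function $|u|$, extended by zero on $Z$, is continuous on $X$. Both \cite{Tau14} and \cite{Zha} work under the following growth condition.

\begin{Assumption}\label{a:growth}
There is $\epsilon>0$ such that for each $x\in Z$ one has $\int_{B_x(r)}|u|^2\le C_x\,r^{4+\epsilon}$ for some constant $C_x$ and all sufficiently small $r$.
\end{Assumption}

A set is $2$-rectifiable if countably many Lipschitz images of subsets of $\R^2$ cover it up to a set of $\Haus$ measure zero. The result to be proved is the main theorem of \cite{Zha}.

\begin{Theorem}[Zhang \cite{Zha}]\label{t:main}
Let $U$ be a $\mathbb{Z}/2$ harmonic spinor satisfying assumption \ref{a:growth}. Then $Z$ is $2$-rectifiable, and for each compact $A\subset X$ there are $C,r_0>0$ such that
$$
\Vol\big(\{x:\dist(x,A\cap Z)<r\}\big)<Cr^2\qquad\text{for }0<r<r_0.
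$$
\end{Theorem}

Sections \ref{s:parts} and \ref{s:freq} derive the monotonicity of a frequency function. This material is essentially known, and is included to keep the proof complete. The rest of the argument has three steps.
\begin{enumerate}
\item At each location and scale, a least squares problem determines a plane. The squared distance of any zero $x$ from that plane is bounded by the change of the frequency at $x$ (section \ref{s:planes}).
\item The entropy of a finitely supported probability measure is an explicit integral over scales. If the support is close to planes, the integrand is at most $2$ up to an integrable error. This yields the packing estimate $\sum r_i^2\le C$ for disjoint balls centered on $Z$, and hence the Minkowski bound (section \ref{s:entropy}).
\item The same packing estimate, applied after stretching the directions normal to an approximating plane, yields rectifiability (section \ref{s:rect}).
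\end{enumerate}
The use of entropy in (2) and of stretching in (3) is new as far as we know. The sources of the individual ingredients are given where they appear.

\section{Integration by parts}\label{s:parts}

The local branches $u$ agree up to locally constant signs. These signs define a flat real line bundle $\mathcal I$ over $X-Z$, and $u$ is a smooth section of $\mathcal V\otimes\mathcal I$. All inner products below are real, and all integrands built from $u$ are set to zero on $Z$. The next lemma says that $Z$ contributes nothing to two standard identities. Its proof follows the cutoff arguments of \cite[Section 2]{Tau14} and \cite[Sections 2 and 4]{Zha}.

\begin{Lemma}\label{l:parts}
Let $\Omega$ be a relatively compact open subset of a coordinate chart. Then $|u|\in W^{1,2}(\Omega)$, and $d|u|=0$ almost everywhere on $Z$. There is a constant $C$ such that every Lipschitz function $\varphi$ and every Lipschitz vector field $Y$ with compact support in $\Omega$ satisfy
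\begin{align}
\Big|\int \varphi|\nabla u|^2+\langle\nabla_{\nabla\varphi}u,u\rangle\Big|&\le C\int|\varphi||u|^2,\label{e:outer}\\
\Big|\int |\nabla u|^2\dv Y-2\sum_i\langle\nabla_{e_i}u,\nabla_{\nabla_{e_i}Y}u\rangle\Big|&\le C\int|Y||u||\nabla u|.\label{e:inner}
\end{align}
\end{Lemma}

\begin{proof}
By mollification we may assume that $\varphi$ and $Y$ are smooth. Take a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $w=\chi(|u|/\delta)\,u$. Then $w$ is smooth and vanishes near $Z$, and
$$
|w-u|\le2\delta,\qquad |\nabla w-\nabla u|\le C|\nabla u|\cdot\mathbf 1_{\{0<|u|\le2\delta\}}.
$$
So $w\to u$, $\nabla w\to\nabla u$ and $Dw\to0$ in $L^2(\Omega)$ as $\delta\to0$. In the same way $d|w|\to\mathbf 1_{X-Z}\,d|u|$ in $L^2(\Omega)$, which proves the assertions about $|u|$.

The Weitzenb\"ock formula \cite[Section II.8]{LM} states that $D^2=\nabla^*\nabla+\mathcal R$ for a smooth endomorphism $\mathcal R$. Hence, for every smooth section $w'$ of $\mathcal V\otimes\mathcal I$ with compact support in $\Omega-Z$,
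\begin{equation}\label{e:weitz}
\int\langle\nabla w,\nabla w'\rangle+\langle\mathcal Rw,w'\rangle=\int\langle Dw,Dw'\rangle.
\end{equation}
Taking $w'=\varphi w$ and letting $\delta\to0$ gives \eqref{e:outer}.

Next take $w'=\nabla_Yw$. The right side of \eqref{e:weitz} equals
$$
\int\langle Dw,[D,\nabla_Y]w\rangle-\tfrac12|Dw|^2\dv Y,
$$
which tends to $0$ because $[D,\nabla_Y]$ has order one. If $F$ denotes the curvature of $\mathcal V$, then
$$
\langle\nabla w,\nabla w'\rangle=\tfrac12\partial_Y|\nabla w|^2+\sum_i\langle\nabla_{e_i}w,\nabla_{\nabla_{e_i}Y}w+F(e_i,Y)w\rangle.
$$
Integrating the first term by parts and letting $\delta\to0$ gives \eqref{e:inner}.
\end{proof}

\section{Frequency functions}\label{s:freq}

Frequency functions go back to Almgren \cite{Alm}, and Taubes \cite{Tau14} developed them for $\mathbb{Z}/2$ harmonic spinors. We use a version with integrals over solid balls, as in \cite{Kuk} and \cite[Appendix B]{KL}.

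Fix $x_0\in X$, and use normal coordinates at $x_0$ to identify a neighborhood of $x_0$ with an open set in $\R^4$. Write $\bar B_x(r)$ for the closed Euclidean ball, and $\bar B(r)=\bar B_0(r)$. Choose $R>0$ so small that $\bar B(3R)$ lies in the chart, the injectivity radius exceeds $2R$ on $\bar B(3R)$, and the Riemannian distance $d(x,y)$ and the Euclidean distance $|x-y|$ differ there by a factor less than $2$. In this section and the next, constants may depend on $U$, $x_0$ and $R$, but not on the centers and radii of smaller balls.

For $x\in\bar B(R)$ and $0<r\le R$, put
$$
\eta_x=\tfrac12\nabla d(x,\cdot)^2,\qquad \psi=\tfrac12\max\{r^2-d(x,\cdot)^2,0\},
$$
$$
H(x,r)=\int_{B_x(r)}|u|^2,\qquad E(x,r)=\int\psi|\nabla u|^2,\qquad N(x,r)=\frac{E(x,r)}{H(x,r)}.
$$
Both $H$ and $E$ are continuous, and are $C^1$ in $r$.

\begin{Proposition}\label{p:freq}
The function $H$ is positive, and $N$ is bounded by a constant $\Lambda$. There is a constant $\kappa>0$ such that $\Phi(x,r)=N(x,r)+\kappa r^2$ satisfies
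\begin{equation}\label{e:mono}
r\,\partial_r\Phi(x,r)\ge r^2+\frac1{H(x,r)}\int_{B_x(r)}|\nabla_{\eta_x}u-N(x,r)u|^2.
\end{equation}
Moreover, for $0<r\le t\le R$,
\begin{align}
H(x,t)&\le C(t/r)^{4+2\Lambda}H(x,r),\label{e:doubling}\\
H(x,r)&\le C(r/t)^{4+\epsilon}H(x,t)&&\text{if }x\in Z,\label{e:decay}\\
r^2\int_{B_x(r)}|\nabla u|^2&\le CH(x,r)&&\text{if }2r\le R.\label{e:cacc}
\end{align}
\end{Proposition}

\begin{proof}
Write $B=B_x(r)$ and $\eta=\eta_x$, and put
$$
I=\int_B\langle\nabla_\eta u,u\rangle,\qquad J=\int_B|\nabla_\eta u|^2.
$$
On $B$ we have $\nabla\psi=-\eta$, $|\eta|^2=r^2-2\psi$ and $\nabla\eta=\mathrm{id}+O(r^2)$. Inequality \eqref{e:outer} with $\varphi=\psi$, and the divergence theorem for $|u|^2\eta$, give
$$
E=I+O(r^2H),\qquad r\partial_rH=4H+2I+O(r^2H).
$$
For $Y=\psi\eta$ we have $\nabla Y=\psi\,\mathrm{id}-\eta\otimes\eta+O(r^2\psi)$ and $\dv Y=6\psi-r^2+O(r^2\psi)$ on $B$. Also $|Y||u||\nabla u|\le r^2\psi|\nabla u|^2+r^2|u|^2$. Thus \eqref{e:inner} gives
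$$
r\partial_rE=r^2\int_B|\nabla u|^2=4E+2J+O\big(r^2(E+H)\big).
$$
Suppose $H>0$. Since $\int_B|\nabla_\eta u-Nu|^2=J-NI+N(E-I)$, these three formulas imply
\begin{align}
r\partial_r\log H&=4+2N+O(r^2),\label{e:dH}\\
r\partial_rN&=\frac2H\int_B|\nabla_\eta u-Nu|^2+O\big(r^2(1+N)\big).\label{e:dN}
\end{align}
In particular $e^{Cr^2}(1+N)$ is non-decreasing in $r$ on the interval where $H>0$.

If $H(x,R)>0$, then $N(x,\cdot)$ is bounded on that interval, and by \eqref{e:dH} the function $H(x,\cdot)$ cannot reach $0$ at a positive radius. So if $u$ vanishes near a point $x\in B_{x_0}(R)$, it vanishes on $B_x(R)$, which is a neighborhood of $x_0$. As $x_0$ is arbitrary, the interior of $Z$ is closed. Since $X$ is connected and $Z\ne X$, the interior is empty, and $H$ is positive.

Now $N(\cdot,R)$ is continuous on the compact set $\bar B(R)$, so $N$ is bounded. Then \eqref{e:mono} follows from \eqref{e:dN} for large $\kappa$, and \eqref{e:doubling} follows from \eqref{e:dH}. The left side of \eqref{e:cacc} is at most $E(x,2r)\le\Lambda H(x,2r)\le CH(x,r)$.

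Finally let $x\in Z$. By \eqref{e:mono}, $N(x,r)$ has a limit $N_0$ as $r\to0$, and $N(x,r)\ge N_0-\kappa r^2$. By \eqref{e:dH}, $\log H(x,r)/\log r\to4+2N_0$, so assumption \ref{a:growth} forces $2N_0\ge\epsilon$. Integrating \eqref{e:dH} now gives \eqref{e:decay}.
\end{proof}

\section{Approximation by planes}\label{s:planes}

The only information about $Z$ needed after this section is of the following kind.

\begin{Definition}\label{d:flat}
Let $S\subset\R^4$, $s>0$ and $m\ge0$. A function $\omega:S\times(0,s]\to[0,\infty)$, measurable in the second variable, is a flatness bound for $S$ with exponent $m$ if the following holds. For each $p\in S$ and $r\in(0,s]$ there is an affine $2$-plane $L(p,r)$ such that
\begin{equation}\label{e:flat}
\dist\big(x,L(p,r)\big)^2\le r^2\Big(1+\frac{|x-p|}{r}\Big)^m\omega(x,r)\qquad\text{for all }x\in S.
\end{equation}
\end{Definition}

\begin{Proposition}\label{p:flat}
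For some $R_0>0$, the set $S=Z\cap\bar B(R_0)$ has a flatness bound $\omega$ on $S\times(0,s]$, where $s=2R_0$, such that
\begin{equation}\label{e:dini}
\sup_{x\in S}\int_0^s\omega(x,r)\,\frac{dr}r<\infty,\qquad\lim_{r\to0}\omega(x,r)=0\quad\text{for each }x\in S.
\end{equation}
\end{Proposition}

This is a pointwise counterpart of the $L^2$ estimates in \cite{NV}, \cite[Section 5]{DMSV} and \cite[Section 7]{Zha}. As there, the underlying fact is that two radial derivatives with different centers differ by a derivative in a constant direction. Here the multiple of $u$ in \eqref{e:mono} is removed by a projection, so frequencies at different centers never have to be compared.

Let $R_0\le R/24$, $p\in Z\cap\bar B(R_0)$ and $0<r\le2R_0$. The constants below do not depend on $R_0$. Let $\|\cdot\|$ be the $L^2$ norm on $\bar B_p(r)$ with respect to Lebesgue measure. Since $B_p(r/2)\subset\bar B_p(r)\subset B_p(2r)$, proposition \ref{p:freq} shows that $\|u\|^2$ is comparable to $H(p,r)$, and that
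\begin{equation}\label{e:local}
r\|\nabla u\|\le C\|u\|,\qquad\|u\|_{L^2(\bar B_p(\theta r))}\le C\theta^{2+\epsilon/2}\|u\|\quad\text{for }0<\theta\le1.
\end{equation}
In the real Hilbert space of $L^2$ sections of $\mathcal V\otimes\mathcal I$ over $\bar B_p(r)-Z$, let $\Pi$ be the orthogonal projection onto the complement of $u$. Regarding $v\in\R^4$ as a constant vector field, define a linear map on $\R^4$ by
$$
Tv=\Pi(\nabla_vu).
$$
Taubes observed that the Dirac equation forces the matrix $\int\langle\nabla_iu,\nabla_ju\rangle$ to have two large eigenvalues \cite[Section 1(a)]{Tau14}. The next lemma shows that this survives the projection.

\begin{Lemma}\label{l:rank}
If $R_0$ is small enough, there is $c>0$, independent of $p$ and $r$, such that the two largest eigenvalues of $T^*T$ are at least $c\,r^{-2}\|u\|^2$.
\end{Lemma}

\begin{proof}
Let $v_1,\dots,v_4$ be an orthonormal eigenbasis of $T^*T$, in increasing order of the eigenvalues. For $j\le3$ write $Tv_j=\nabla_{v_j}u-a_ju$ with $a_j\in\R$. Then $|a_j|\le C/r$ by \eqref{e:local}, and pointwise
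$$
\big|\partial_{v_j}|u|-a_j|u|\big|\le|Tv_j|.
$$
Applying the Gram--Schmidt process for the Riemannian metric to $v_1,\dots,v_4$ gives an orthonormal frame with $|e_j-v_j|\le CR_0$ on $\bar B_p(r)$. The Dirac equation reads $\nabla_{e_4}u=\sum_{j\le3}\rho(e_4)\rho(e_j)\nabla_{e_j}u$. Each $\rho(e_4)\rho(e_j)$ is a skew-adjoint isometry, so
$$
|u|\,\partial_{e_4}|u|=\sum_{j\le3}\big\langle\rho(e_4)\rho(e_j)(\nabla_{e_j}u-a_ju),u\big\rangle.
$$
Therefore $\big|\partial_{v_4}|u|\big|\le\sum_{j\le3}|Tv_j|+CR_0|\nabla u|$.

Put $a=\sum_{j\le3}a_jv_j$ and $f(z)=e^{-a\cdot(z-p)}|u(z)|$. On $\bar B_p(r)$ the function $f$ is comparable to $|u|$ and lies in $W^{1,2}$. The pointwise bounds above and \eqref{e:local} give
\begin{equation}\label{e:df}
r\|df\|\le Cr\|Tv_3\|+CR_0\|u\|.
\end{equation}
Let $\bar f$ be the mean of $f$ on $\bar B_p(r)$. Then $\|\bar f\|=\theta^{-2}\|\bar f\|_{L^2(\bar B_p(\theta r))}$, so the Poincar\'e inequality and \eqref{e:local} give
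$$
\|f\|\le\theta^{-2}\|f\|_{L^2(\bar B_p(\theta r))}+2\theta^{-2}\|f-\bar f\|\le C\theta^{\epsilon/2}\|f\|+C\theta^{-2}r\|df\|.
$$
Fixing $\theta$ small, we obtain $\|u\|\le Cr\|df\|$. For small $R_0$, inequality \eqref{e:df} then yields $\|u\|\le Cr\|Tv_3\|$.
\end{proof}

\begin{proof}[Proof of proposition \ref{p:flat}]
Let $z$ denote the position vector field of $\R^4$. Then $\Pi(\nabla_{z-x}u)=\Pi(\nabla_zu)-Tx$ is an affine function of $x\in\R^4$. Let $x_*$ minimize its norm, and let $L(p,r)$ be the plane through $x_*$ in the directions of the eigenvectors $v_1,v_2$. By Pythagoras' theorem and lemma \ref{l:rank},
\begin{equation}\label{e:lower}
\|\Pi(\nabla_{z-x}u)\|^2\ge\|T(x-x_*)\|^2\ge c\,r^{-2}\|u\|^2\dist\big(x,L(p,r)\big)^2.
\end{equation}

Now let $x\in S$. Put $\ell=r+|x-p|$, and let $t\in[2\ell,4\ell]$. Then $\bar B_p(r)\subset B_x(t)\subset B_p(6\ell)$ and $6\ell\le R$. So \eqref{e:doubling} gives $H(x,t)\le C(\ell/r)^{4+2\Lambda}\|u\|^2$. The field $\eta_x$ vanishes at $x$ and its derivative there is the identity, so $|\eta_x(z)-(z-x)|\le C\ell^2$ on $\bar B_p(r)$. Using $\Pi u=0$, \eqref{e:mono} and \eqref{e:local}, we get
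\begin{align*}
\|\Pi(\nabla_{z-x}u)\|^2&\le2\|\nabla_{\eta_x}u-N(x,t)u\|^2+C\ell^4\|\nabla u\|^2\\
&\le CH(x,t)\,t\,\partial_t\Phi(x,t)+C(\ell/r)^2\,t^2\|u\|^2\\
&\le C(\ell/r)^{4+2\Lambda}\|u\|^2\,t\,\partial_t\Phi(x,t).
\end{align*}
Combine this with \eqref{e:lower} and integrate over $[2\ell,4\ell]$ against $rt^{-2}dt$, a measure of mass $r/(4\ell)$. The result is \eqref{e:flat} with $m=5+2\Lambda$ and
$$
\omega(x,r)=C\int_r^R\frac rt\,\partial_t\Phi(x,t)\,dt.
$$
By Fubini's theorem, $\int_0^R\omega(x,r)\,dr/r=C\int_0^R\partial_t\Phi\,dt\le C(\Lambda+\kappa R^2)$. By dominated convergence, $\omega(x,r)\to0$ as $r\to0$.
\end{proof}

\section{Entropy and packing estimates}\label{s:entropy}

The spinor plays no role in this section. The goal is the following estimate, which takes the place of both the discrete Reifenberg theorem and the inductive covering. No smallness of $K$ is required.

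\begin{Proposition}\label{p:pack}
Let $S\subset\R^4$ have diameter at most $s$. Let $\omega$ be a flatness bound on $S\times(0,s]$ with exponent $m$, such that $\int_0^s\omega(x,r)\,dr/r\le K$ for all $x\in S$. Suppose $x_1,\dots,x_n\in S$ and $r_1,\dots,r_n\in(0,s]$ satisfy $r_i\le|x_i-x_j|$ whenever $i\ne j$. Then
$$
\sum_ir_i^2\le e^{C(1+K)}s^2,
$$
where $C$ depends only on $m$.
\end{Proposition}

We start with an identity. Let $x_1,\dots,x_n\in\R^4$ be distinct, and let $\mu_1,\dots,\mu_n$ be positive numbers with sum $1$. For $y\in\R^4$ and $r>0$, define
$$
\gamma_i=(2\pi r^2)^{-2}e^{-|y-x_i|^2/2r^2},\qquad f=\sum_i\mu_i\gamma_i,\qquad q_i=\frac{\mu_i\gamma_i}f,
$$
$$
b=\sum_iq_ix_i,\qquad\Sigma=\frac1{r^2}\sum_iq_i\,(x_i-b)\otimes(x_i-b).
$$
Thus $r^2\Sigma$ is the covariance matrix of the probability measure $\sum q_i\delta_{x_i}$. For a function $G(y,r)$, write $\Ex[G]=\int Gf\,dy$. This is the expectation of $G$ at the random point $y=x_i+r\xi$, where $i$ has law $(\mu_i)$ and $\xi$ is an independent standard Gaussian vector. At that point,
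\begin{equation}\label{e:ratio}
\frac{q_j}{q_i}=\frac{\mu_j}{\mu_i}\exp\Big(\frac{\xi\cdot(x_j-x_i)}r-\frac{|x_j-x_i|^2}{2r^2}\Big)\le\frac{\mu_j}{\mu_i}\exp\Big(|\xi|^2-\frac{|x_j-x_i|^2}{4r^2}\Big).
\end{equation}
Also, since the mean minimizes the mean square distance,
\begin{equation}\label{e:var}
\tr\Sigma\le\frac1{r^2}\sum_jq_j|x_j-x_i|^2\qquad\text{for every }i.
\end{equation}

\begin{Lemma}\label{l:entropy}
With the notation above,
$$
\sum_i\mu_i\log\frac1{\mu_i}=\int_0^\infty\Ex\big[\tr(2\Sigma-\Sigma^2)\big]\,\frac{dr}r.
$$
\end{Lemma}

The lemma combines two derivative formulas from information theory \cite{GSV,PP,GWSV}, which also appear in stochastic localization \cite{Eld}. The combination is a form of Perelman's $\mathcal W$-entropy formula for the linear heat equation \cite{Ni}. The relation between $\Ex[\tr\Sigma]$ and dimension was studied in \cite{WV}. Here is a direct proof.

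\begin{proof}
The functions $f$ and $fq_i$ are annihilated by $\partial_r-r\Delta$, where $\Delta=\sum_k\partial_{y_k}^2$. So for a smooth function $F$ of $q=(q_1,\dots,q_n)$ with Hessian $(F_{ij})$, the chain rule gives
$$
(\partial_r-r\Delta)\big(fF(q)\big)=-rf\sum_{i,j}F_{ij}(q)\,\nabla q_i\cdot\nabla q_j.
$$
Direct differentiation gives $\nabla q_i=q_i(x_i-b)/r^2$, and hence $\nabla b=\Sigma$. Put
$$
h(r)=\Ex\Big[\sum_iq_i\log\frac1{q_i}\Big],\qquad v(r)=\Ex\Big[\sum_iq_i|x_i|^2-|b|^2\Big]=r^2\,\Ex[\tr\Sigma].
$$
Apply the chain rule to these two choices of $F$ and integrate in $y$. All terms have Gaussian decay, so
$$
h'=r\,\Ex\Big[\sum_i\frac{|\nabla q_i|^2}{q_i}\Big]=\frac1r\,\Ex[\tr\Sigma],\qquad v'=2r\,\Ex\big[|\nabla b|^2\big]=2r\,\Ex[\tr\Sigma^2].
$$
Therefore
$$
r\frac d{dr}\Big(h-\frac v{2r^2}\Big)=\Ex\big[\tr(2\Sigma-\Sigma^2)\big].
$$
It remains to compute the limits, using \eqref{e:ratio} at $y=x_i+r\xi$. As $r\to\infty$ we have $q_j\to\mu_j$. So $h\to\sum\mu_j\log(1/\mu_j)$ by bounded convergence, while $v$ stays bounded. As $r\to0$, outside an event of probability $O(e^{-c/r^2})$ we have $q_j=O(e^{-c/r^2})$ for all $j\ne i$, with some $c>0$. So $h\to0$, and $v/r^2\to0$ by \eqref{e:var}.
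\end{proof}

\begin{proof}[Proof of proposition \ref{p:pack}]
The case $n=1$ is trivial, so let $n\ge2$.

\medskip
{\bf Step 1.} Among all subfamilies with at least two points, choose one that maximizes $\big(\sum r_i^2\big)/\big(\diam\{x_i\}\big)^2$, and call the maximum $M$. It suffices to show that $\log M\le C(1+K)$, and we may assume $M\ge1$. Discard the other points and rescale so that the diameter is $1$. This preserves the hypotheses, now with $s=1$, and we have $\sum r_i^2=M$.

By maximality, $\sum r_j^2\le4Mt^2$ when the sum is taken over $0<|x_j-x_i|\le t$. This sum is empty for $t<r_i$. Writing $d^{-4}=\int_d^\infty4t^{-5}dt$, we get
\begin{equation}\label{e:tail}
\sum_{j\ne i}\frac{r_j^2}{|x_j-x_i|^4}\le\int_{r_i}^\infty16Mt^{-3}\,dt=\frac{8M}{r_i^2}.
\end{equation}

Apply lemma \ref{l:entropy} with $\mu_i=r_i^2/M$. Let $\lambda_1\ge\dots\ge\lambda_4\ge0$ be the eigenvalues of $\Sigma$. Since $2\lambda-\lambda^2\le\min\{1,2\lambda\}$,
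$$
\tr(2\Sigma-\Sigma^2)\le2\min\{1,\tr\Sigma\}+2(\lambda_3+\lambda_4).
$$
Also $\tr(2\Sigma-\Sigma^2)\le2r^{-2}$ by \eqref{e:var}, so the range $r\ge1$ contributes at most $1$ to the integral. Therefore
\begin{equation}\label{e:main}
\log M+2\sum_i\mu_i\log\frac1{r_i}\le1+2\int_0^1\Ex[\lambda_3+\lambda_4]\,\frac{dr}r+2\int_0^1\Ex\big[\min\{1,\tr\Sigma\}\big]\,\frac{dr}r.
\end{equation}

\medskip
{\bf Step 2.} We bound the first integral by flatness. Given $y$ and $r\le1$, let $p$ be a point of $\{x_i\}$ nearest to $y$, so that $|x_i-p|\le2|x_i-y|$ for all $i$. Let $P$ be the orthogonal projection onto the normal directions of $L(p,r)$. Since $P$ has rank $2$, and the mean minimizes the mean square distance,
$$
\lambda_3+\lambda_4\le\tr(P\Sigma)\le\frac1{r^2}\sum_iq_i\dist\big(x_i,L(p,r)\big)^2\le\sum_iq_i\Big(1+\frac{2|x_i-y|}r\Big)^m\omega(x_i,r).
$$
Multiply by $f$, use $fq_i=\mu_i\gamma_i$, and integrate in $y$. Gaussian moments are finite, so $\Ex[\lambda_3+\lambda_4]\le C\sum_i\mu_i\,\omega(x_i,r)$. Hence
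\begin{equation}\label{e:normal}
\int_0^1\Ex[\lambda_3+\lambda_4]\,\frac{dr}r\le CK.
\end{equation}

\medskip
{\bf Step 3.} We bound the second integral by separation. Fix $i$ and $\xi$, and put $d_j=|x_j-x_i|$. At $y=x_i+r\xi$, inequalities \eqref{e:var}, \eqref{e:ratio} and \eqref{e:tail} give
$$
\tr\Sigma\le e^{|\xi|^2}\sum_{j\ne i}\frac{r_j^2}{r_i^2}\,\frac{d_j^2}{r^2}\,e^{-d_j^2/4r^2}\le Ce^{|\xi|^2}\frac{r^4}{r_i^2}\sum_{j\ne i}\frac{r_j^2}{d_j^4}\le C_1Me^{|\xi|^2}\Big(\frac r{r_i}\Big)^4,
$$
with a universal constant $C_1\ge1$. The right side equals $(r/r_*)^4$, where $r_*=r_i\,(C_1Me^{|\xi|^2})^{-1/4}\le1$. Now
$$
\int_0^1\min\{1,(r/r_*)^4\}\,\frac{dr}r=\frac14+\log\frac1{r_*}=\log\frac1{r_i}+\frac14\big(1+\log C_1+\log M+|\xi|^2\big).
$$
Averaging over $i$ and $\xi$ gives
\begin{equation}\label{e:tangent}
\int_0^1\Ex\big[\min\{1,\tr\Sigma\}\big]\,\frac{dr}r\le\sum_i\mu_i\log\frac1{r_i}+\frac14\log M+C.
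\end{equation}

Substitute \eqref{e:normal} and \eqref{e:tangent} into \eqref{e:main}. The sums $2\sum\mu_i\log(1/r_i)$ cancel, leaving $\log M\le\frac12\log M+C(1+K)$.
\end{proof}

\section{Rectifiability and the Minkowski bound}\label{s:rect}

Both conclusions of theorem \ref{t:main} come from the following statement about subsets of Euclidean space.

\begin{Theorem}\label{t:euclid}
Let $S\subset\R^4$ be a compact set of diameter at most $s_0$. Suppose $S$ has a flatness bound $\omega$ on $S\times(0,s_0]$ that satisfies \eqref{e:dini} with $s=s_0$. Then $S$ is $2$-rectifiable, and the $r$-neighborhood of $S$ has volume at most $Cr^2$ for all $r\le s_0$.
\end{Theorem}

As in the classical cone criterion \cite[Chapter 15]{Mat}, we find Lipschitz graphs by discarding the endpoints of steep chords. Proposition \ref{p:pack} will show that few points are discarded. We use the Vitali lemma in this form \cite[Theorem 2.1]{Mat}: a family of closed balls with bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

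\begin{proof}
Constants depend only on the exponent $m$ and on the supremum in \eqref{e:dini}. We regard $\Haus$ as an outer measure, so subsets of $S$ need not be measurable.

\medskip
{\bf Step 1.} Let $Q\subset S$ have diameter at most $s$, and let $r\le s\le s_0$. By proposition \ref{p:pack}, an $r$-separated subset of $Q$ has at most $C(s/r)^2$ points. Taking a maximal one, we cover $Q$ by $C(s/r)^2$ balls of radius $r$. For $Q=S$ this proves the volume bound. Letting $r\to0$ gives
\begin{equation}\label{e:upper}
\Haus(Q)\le C(\diam Q)^2\qquad\text{for all }Q\subset S.
\end{equation}

\medskip
{\bf Step 2.} Let $\sigma\in(0,1)$ be small. No constant below depends on $\sigma$. For an integer $k\ge1/s_0$, let $S_k$ be the set of $x\in S$ such that
$$
\int_0^{1/k}\omega(x,r)\,\frac{dr}r\le\sigma^2,\qquad\omega(x,r)\le\sigma^4\quad\text{for all }r\le1/k.
$$
By \eqref{e:dini}, these sets cover $S$. We claim that for every $Q\subset S_k$ of diameter $s\le1/(2k)$, there is a Lipschitz graph $\Gamma$ over a $2$-plane such that
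\begin{equation}\label{e:claim}
\Haus(Q-\Gamma)\le C\sigma s^2.
\end{equation}

We may assume $s>0$. Pick $p\in Q$, and choose orthonormal affine coordinates $x=(x',x'')\in\R^2\times\R^2$ in which $L(p,s)=\{x''=0\}$. By \eqref{e:flat}, $|x''|\le C\sigma^2s$ on $Q$. Define
$$
\Psi(x',x'')=(x',x''/\sigma).
$$
Then $\diam\Psi(Q)\le2s$ if $\sigma$ is small. Since $|v|\le|\Psi v|\le|v|/\sigma$ for all $v$, the function $(\Psi x,r)\mapsto\sigma^{-2}\omega(x,r)$ is a flatness bound on $\Psi(Q)\times(0,2s]$. It has the same exponent $m$, and its planes are the images under $\Psi$ of the original planes. This flatness bound is at most $\sigma^2$, and its integral against $dr/r$ is at most $1$.

Call $x\in Q$ steep if there is $y\in Q$ with $y\ne x$ and $|x'-y'|\le|x''-y''|$. The other points of $Q$ form the graph of a $1$-Lipschitz map on a subset of $\R^2$. Extend it to a Lipschitz map on $\R^2$, and let $\Gamma$ be the graph of the extension.

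For each steep $x$, choose such a $y$ and consider the ball with center $\Psi x$ and radius $|\Psi(y-x)|\le2s$. The Vitali lemma gives steep points $x_i$, with partners $y_i$ and radii $r_i=|\Psi(y_i-x_i)|$, such that the balls $\bar B_{\Psi x_i}(r_i)$ are disjoint and the sets
$$
Q_i=\{z\in Q:|\Psi(z-x_i)|\le5r_i\}
$$
cover all steep points. Proposition \ref{p:pack}, applied in $\Psi(Q)$ with $K=1$ to finite subfamilies, gives $\sum r_i^2\le Cs^2$. So \eqref{e:claim} follows once we show that
\begin{equation}\label{e:thin}
\Haus(Q_i)\le C\sigma r_i^2.
\end{equation}

\medskip
{\bf Step 3.} To prove \eqref{e:thin}, we show that $Q_i$ lies near a segment. Let $\pi$ be the orthogonal projection onto the linear subspace $W$ parallel to $\Psi(L(x_i,r_i))$. The set $\Psi(Q_i)$, which contains $\Psi x_i$, is within distance $C\sigma r_i$ of that plane. So for $z\in Q_i$, the vector $\zeta=\Psi(z-x_i)$ satisfies
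$$
|\zeta|\le5r_i,\qquad|\zeta-\pi\zeta|\le C\sigma r_i.
$$
This applies in particular to $\zeta_0=\Psi(y_i-x_i)$, which has length $r_i$. Hence $|\pi\zeta_0|\ge r_i/2$ if $\sigma$ is small. Let $w\in W$ be a unit vector orthogonal to $\pi\zeta_0$. Then $\pi\zeta=\alpha\,\pi\zeta_0+\beta w$ with $|\alpha|\le10$ and $|\beta|\le5r_i$, and so
$$
\zeta=\alpha\zeta_0+\beta w+O(\sigma r_i).
$$
By steepness, $|y_i-x_i|\le\sqrt2\,|y_i''-x_i''|\le\sqrt2\,\sigma r_i$. Applying the map $\Psi^{-1}$, which does not increase lengths, we obtain
$$
z-x_i=\beta\,\Psi^{-1}w+O(\sigma r_i).
$$
Thus $Q_i$ is within distance $C\sigma r_i$ of a segment of length at most $10r_i$. It is therefore a union of at most $C/\sigma$ sets of diameter at most $C\sigma r_i$, and \eqref{e:upper} gives \eqref{e:thin}.

\medskip
{\bf Step 4.} Since $\Haus(S)<\infty$, there is a countable union $\Gamma_\infty$ of Lipschitz graphs that maximizes $\Haus(S\cap\Gamma_\infty)$ among all such unions. The set $S'=S-\Gamma_\infty$ meets every Lipschitz graph in a null set. So \eqref{e:claim} gives $\Haus(Q)\le C\sigma(\diam Q)^2$ for every $Q\subset S'\cap S_k$ of diameter at most $1/(2k)$. Summing over a cover of $S'\cap S_k$ by such sets, and using the definition of Hausdorff measure, we get
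$$
\Haus(S'\cap S_k)\le C\sigma\,\Haus(S'\cap S_k).
$$
Choose $\sigma$ with $C\sigma<1$. Then every $S'\cap S_k$ is null. Hence $S'$ is null, and $S$ is $2$-rectifiable.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:main}]
For each $x_0\in X$, proposition \ref{p:flat} shows that theorem \ref{t:euclid} applies to $Z\cap\bar B(R_0)$ in normal coordinates at $x_0$. In these coordinates, Riemannian distances and volumes are comparable to the Euclidean ones. So $Z\cap B_{x_0}(R_0)$ is $2$-rectifiable, and its $r$-neighborhood in $X$ has volume at most $Cr^2$ for all small $r$. Countably many such balls cover $X$, which proves that $Z$ is rectifiable. Finitely many cover $A$, which proves the volume bound.
\end{proof}

\end{document}
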